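\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem*{itheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathcal{E}}
\newcommand{\hE}{\widehat{\mathcal{E}}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\w}{\varpi}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}

\title[Products of invariant ideals and Macdonald polynomials]{Young's lattice, products of invariant ideals, and Macdonald polynomials}
\author{Claude}
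\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dotsenko and Lopatin classified the $GL(V)$-stable ideals in the universal enveloping algebra of the free two-step nilpotent Lie algebra $\n_2(V)$, and asked how the isotypic components of that algebra multiply. We determine the product of any two components, and hence of any two stable ideals: it is governed by the Littlewood--Richardson coefficients of Macdonald polynomials at $t=-q$, $q\to1$. The criterion reduces to the ordinary Littlewood--Richardson rule together with triangle inequalities when one factor is a row or a column, when both factors are central, and when $\dim(V)\le4$; this reduction fails for $\dim(V)\ge5$. The central case proves the conjectures of Ruitenburg and of Graham and Hunziker for symmetric and skew-symmetric matrices.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Products of ideals and Macdonald polynomials}
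Let $V$ be a vector space of dimension $d$ over a field of characteristic zero, and let $\n_2(V)=V\oplus\Lambda^2(V)$ be the free two-step nilpotent Lie algebra. A classical identity of Littlewood implies that every irreducible polynomial $GL(V)$-module occurs exactly once in its enveloping algebra:
\[
U:=U(\n_2(V))=\bigoplus_{\ell(\lambda)\le d}\hE_\lambda,\qquad \hE_\lambda\cong S^\lambda(V);
\]
see \cite[Sec.~1.1]{DL} for the history of this decomposition. Dotsenko and Lopatin \cite[Th.~3.4]{DL} proved that the $GL(V)$-stable ideals of $U$ are the sums $J_\cF=\bigoplus_{\lambda\in\cF}\hE_\lambda$ over filters $\cF$ of Young's lattice. Their theorem amounts to a formula for one product: $\hE_\lambda\hE_{(1)}$ contains $\hE_\nu$ whenever $\nu$ is obtained from $\lambda$ by adding a box. In \cite[Sec.~5.2]{DL} they asked when $\hE_\nu\subset\hE_\lambda\hE_\mu$ holds in general, and showed that positivity of the Littlewood--Richardson coefficient $c_{\lambda\mu}^\nu$ is not enough.

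Our first result gives a necessary and sufficient condition for all triples. Let $o(\lambda)$ be the number of columns of odd length in $\lambda$, and write
\[
P_\lambda(q,t)P_\mu(q,t)=\sum_\nu f_{\lambda\mu}^\nu(q,t)P_\nu(q,t)
\]
for the product of two Macdonald symmetric functions.

\begin{itheorem}[Th.~\ref{th:A}]
For all partitions $\lambda,\mu,\nu$, the limit
\begin{equation}\label{eq:N}
N_{\lambda\mu}^\nu=\lim_{q\to1}\Bigl(\frac{1+q}{1-q}\Bigr)^{o(\lambda)+o(\mu)-o(\nu)}f_{\lambda\mu}^\nu(q,-q)
\end{equation}
exists and is non-negative. For $\ell(\nu)\le d$, we have $\hE_\nu\subset\hE_\lambda\hE_\mu$ if and only if $N_{\lambda\mu}^\nu>0$. Consequently, $J_\cF J_\cG$ is the sum of those $\hE_\nu$ for which $N_{\lambda\mu}^\nu>0$ for some $\lambda\in\cF$, $\mu\in\cG$.
\end{itheorem}

The classification of \cite{DL} is the case $\mu=(1)$, and our proof does not rely on it. The same numbers describe products and brackets of components of the Poisson algebra $S(V\oplus\Lambda^2(V))$; see Corollary~\ref{cor:Poisson}.

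\subsection{Triangle inequalities}
Call a triple $(\lambda,\mu,\nu)$ \emph{admissible} if $c_{\lambda\mu}^\nu>0$ and
\[
|o(\lambda)-o(\mu)|\le o(\nu)\le o(\lambda)+o(\mu).
\]
Our second result shows how far this elementary condition controls the product.

\begin{itheorem}[Th.~\ref{th:B}]
Let $\ell(\nu)\le d$. If $\hE_\nu\subset\hE_\lambda\hE_\mu$, then $(\lambda,\mu,\nu)$ is admissible. The converse holds in each of the following cases:
\begin{enumerate}
\item one of $\lambda,\mu$ is a single row or a single column,
\item all columns of $\lambda$ and $\mu$ have even length,
\item $\ell(\nu)\le4$.
\end{enumerate}
It fails for a triple with $\ell(\nu)=5$.
\end{itheorem}

For instance, the counterexample $\lambda=\mu=(1^2)$, $\nu=(2,1^2)$ of \cite[Prop.~5.2]{DL} violates the triangle inequalities. Outside the three cases above, we do not have a cancellation-free combinatorial rule. There the first theorem decides each inclusion by a finite computation with explicit rational numbers.

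\subsection{Methods used in this work}
For the first theorem, we write the multiplication of $U$ in Young's orthogonal basis. The nilpotence relation becomes a simple rule for exchanging two boxes, and this rule determines multiplication by a row. The squared norms of the multiplication maps are structure constants of an associative algebra, which we identify by its Pieri rule. Cases (2) and (3) of the second theorem rest on positivity. In case (2) we square a real highest weight vector and average over the orthogonal group; a similar use of squares appears in the work of B\"urgisser, Christandl and Ikenmeyer \cite{BCI} on plethysms. In case (3) we exhibit three flags for which Wick's formula has no negative terms.

\subsection{Broader context of our work}
For polynomial functions on Hermitian symmetric spaces, Ruitenburg \cite{Ru} and Graham and Hunziker \cite{GH} related products of isotypic components to Jack polynomials; our first theorem is a noncommutative counterpart of that relation. A Pieri rule for those spaces is due to Enright and Wallach \cite{EW}. The conjecture that such products follow the Littlewood--Richardson rule is derived in \cite{GH} from Stanley's positivity conjecture \cite[Conj.~8.3]{St}. Proposition~\ref{prop:even} proves it directly for $S(S^2(V))$ and $S(\Lambda^2(V))$, the two classical families that remained conditional in \cite{GH}. (A formal proof of conjectures of Stanley has very recently been reported by Mickler, see \cite{Saf}; we have not examined it, and do not use it.)

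Bravi and Gandini \cite{BG} treat further commutative algebras, including the coordinate ring of $SL_{2n+1}/Sp_{2n}$, again assuming Stanley's conjecture. The commutative part of the case $d=3$ corresponds to the known multiplication rule for bigraded spherical harmonics \cite[Ch.~12]{Rud}. Finally, Stoilova and Van der Jeugt \cite{SV} computed the matrix elements of a single parafermion operator, and their formulas already treat odd and even rows differently.

\subsection*{Structure of the paper}
Section~\ref{sec:rec} collects the facts we need. Theorem~\ref{th:A} is proved in Section~\ref{sec:main}, and Theorem~\ref{th:B} in Section~\ref{sec:adm}. Section~\ref{sec:open} lists what remains open.

\subsection*{Conventions}
We follow \cite{Mac} for partitions. Note that $o(\lambda)=\lambda_1-\lambda_2+\lambda_3-\cdots$. The content of the box in row $i$ and column $j$ is $j-i$. For two boxes $p,p'$, we let $D(p,p')$ be the content of $p'$ minus that of $p$. We put $\eps(p,p')=1$ if their rows have the same parity, and $\eps(p,p')=-1$ otherwise. Filters are taken in the set of partitions with at most $d$ rows, and $J_\lambda$ denotes the ideal generated by $\hE_\lambda$.

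\section{Recollections}\label{sec:rec}

\subsection{The Moyal product}
The Poisson algebra $S=S(V\oplus\Lambda^2(V))$ is the polynomial algebra in a basis $x_1,\ldots,x_d$ of $V$ and the elements $y_{ij}=\{x_i,x_j\}$. Symmetrization identifies $S$ with $U$ as a $GL(V)$-module, and sends the isotypic component $\E_\lambda\subset S$ to $\hE_\lambda$. Since $e^ve^{v'}=e^{v+v'+[v,v']/2}$ for $v,v'\in V$, the product of $U$ becomes
\begin{equation}\label{eq:Moyal}
f\star g=\sum_{m\ge0}\frac1{2^mm!}\sum y_{i_1j_1}\cdots y_{i_mj_m}\,(\partial_{x_{i_1}}\cdots\partial_{x_{i_m}}f)(\partial_{x_{j_1}}\cdots\partial_{x_{j_m}}g).
\end{equation}
By \cite[Sec.~3.2]{DL}, a highest weight vector of $\E_\lambda$ is $w_\lambda=\prod_jw_{1^{\lambda_j'}}$. Here $w_{1^l}$ is the Pfaffian of $(y_{ij})_{i,j\le l}$ for even $l$, and is linear in the $x_i$ for odd $l$. Hence $\E_\lambda$ is homogeneous of degree $o(\lambda)$ in the $x_i$.

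\begin{lemma}\label{lem:triangle}
Let $\ell(\nu)\le d$. If $\hE_\nu\subset\hE_\lambda\hE_\mu$, then $(\lambda,\mu,\nu)$ is admissible.
\end{lemma}

\begin{proof}
Clearly $c_{\lambda\mu}^\nu>0$. For $f\in\E_\lambda$ and $g\in\E_\mu$, the $m$-th term of \eqref{eq:Moyal} has degree $o(\lambda)+o(\mu)-2m$ in the $x_i$, and vanishes for $m>\min(o(\lambda),o(\mu))$.
\end{proof}

\subsection{Multilinear components}\label{subsec:multi}
The multilinear component $U_n$ is the span of the words $x_{w(1)}\cdots x_{w(n)}$, $w\in S_n$, in the enveloping algebra on sufficiently many generators. By Schur--Weyl duality, $U_n=\bigoplus_{\lambda\vdash n}M_\lambda$, where $M_\lambda$ is the simple $S_n$-module indexed by $\lambda$. Multiplication followed by the projection $\pr_\nu$ gives equivariant maps
\[
m_{\lambda\mu}^\nu\colon\Ind_{S_{|\lambda|}\times S_{|\mu|}}^{S_{|\nu|}}(M_\lambda\otimes M_\mu)\to M_\nu .
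\]
For $\ell(\nu)\le d$, the inclusion $\hE_\nu\subset\hE_\lambda\hE_\mu$ holds if and only if $m_{\lambda\mu}^\nu\ne0$. Thus it depends neither on $d$ nor on the field, and from now on we work over $\R$.

Fix an invariant inner product on each $M_\lambda$, with $\|1\|=1$ in $M_\varnothing$. For $\lambda\subseteq\nu$ with $|\lambda|=m$ and $|\nu|=m+r$, the space $M_{\nu/\lambda}=\Hom_{S_m}(M_\lambda,M_\nu)$ is a module over the group $S_r$ permuting the last $r$ letters. Its inner product is defined by $\phi^*\psi=\langle\phi,\psi\rangle\id$.

We use Young's orthogonal form \cite{OV}. A standard tableau $T$ of shape $\nu/\lambda$ is an ordering $p_1,\ldots,p_r$ of its boxes that gives a chain of partitions $\lambda=\lambda^0\subset\cdots\subset\lambda^r=\nu$. The composites of equivariant maps $M_{\lambda^0}\to\cdots\to M_{\lambda^r}$ form a line $\R v_T$, and the vectors $v_T$ can be chosen to form an orthonormal basis of $M_{\nu/\lambda}$ in which the transposition $\tau_k=(k,k+1)$ acts by
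\begin{equation}\label{eq:Young}
\tau_kv_T=D^{-1}v_T+\sqrt{1-D^{-2}}\;v_{\tau_kT},\qquad D=D(p_k,p_{k+1}).
\end{equation}
The tableau $\tau_kT$ is standard exactly when $|D|\ge2$, and any two standard tableaux of the same shape are connected by such exchanges.

\subsection{Macdonald polynomials}
For a box $s\in\lambda$ with arm length $a$ and leg length $l$, put
\[
b_\lambda(s)=\frac{1-q^at^{l+1}}{1-q^{a+1}t^l},
\]
and put $b_\lambda(s)=1$ for $s\notin\lambda$. Let $C_{\nu/\lambda}$ and $R_{\nu/\lambda}$ be the unions of the columns and of the rows that meet $\nu/\lambda$. The Pieri rules \cite[Ch.~VI, (6.24)]{Mac} state that $f_{\lambda,(r)}^\nu$ and $f_{\lambda,(1^r)}^\nu$ vanish unless $\nu/\lambda$ is, respectively, a horizontal or a vertical strip of size $r$, and that for such strips
\begin{equation}\label{eq:Pieri}
f_{\lambda,(r)}^\nu=\prod_{s\in(r)}\frac1{b_{(r)}(s)}\prod_{s\in C_{\nu/\lambda}}\frac{b_\nu(s)}{b_\lambda(s)},\qquad
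f_{\lambda,(1^r)}^\nu=\prod_{s\in C_{\nu/\lambda}\setminus R_{\nu/\lambda}}\frac{b_\nu(s)}{b_\lambda(s)}.
\end{equation}
From now on $t=-q$, and $\delta=(1-q)/(1+q)$. If $s\in\lambda$ has hook length $h=a+l+1$, then
\begin{equation}\label{eq:b}
b_\lambda(s)=\Bigl(\frac{1-q^h}{1+q^h}\Bigr)^{-(-1)^l}\sim(h\delta)^{-(-1)^l}\qquad\text{as }q\to1 .
\end{equation}
These are non-zero rational functions of $q$, so the tableau formula \cite[Ch.~VI, Sec.~7]{Mac} shows that the $P_\lambda$ specialize to a basis of symmetric functions over $\R(q)$.

\section{Products of isotypic components}\label{sec:main}

\subsection{Adding boxes one at a time}
Keep the notation of Section~\ref{subsec:multi}, and define $\xi=\xi_{\nu/\lambda}\in M_{\nu/\lambda}$ by
\[
\xi(u)=\pr_\nu(u\,x_{m+1}\cdots x_{m+r}).
\]
Projecting after each multiplication gives $\xi=\sum_T\xi_T$, where $\xi_T$ is the composite of the maps $\xi_{\lambda^k/\lambda^{k-1}}$ along $T$. We write $\xi_T=g_Tv_T$, so that $g_T^2=\prod_k\|\xi_{\lambda^k/\lambda^{k-1}}\|^2$.

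\begin{lemma}\label{lem:exchange}
If $T$ and $T'=\tau_kT$ are standard, then
\[
g_{T'}=\Bigl(\frac{D-1}{D+1}\Bigr)^{\eps/2}g_T,\qquad D=D(p_k,p_{k+1}),\quad\eps=\eps(p_k,p_{k+1}).
\]
Moreover, all the numbers $g_T$ are non-zero.
\end{lemma}

\begin{proof}
By \eqref{eq:Moyal}, right multiplication by $v\in V$ equals $A_v+B_v$, where $A_vf=vf$ and $B_vf=\frac12\{f,v\}$. The operator $A_v$ raises the degree in the $x_i$ by one, and $B_v$ lowers it by one. Adding a box in row $i$ changes $o(\lambda)$ by $(-1)^{i-1}$. Therefore $A_v$ is the part of right multiplication that adds a box in an odd row, and $B_v$ is the part that adds a box in an even row. The Leibniz rule and the centrality of $\{v,v'\}$ give
\[
A_vA_{v'}=A_{v'}A_v,\qquad B_vB_{v'}=B_{v'}B_v,\qquad A_vB_{v'}+A_{v'}B_v=B_vA_{v'}+B_{v'}A_v .
\]

Apply these relations with $v=x_{m+k}$ and $v'=x_{m+k+1}$ to $M_{\lambda^{k-1}}$, and project to $M_{\lambda^{k+1}}$. The only chains between these two partitions are those of $T$ and $T'$. If $\eps=1$, both chains use $A$ twice or both use $B$ twice. If $\eps=-1$, one uses $A$ and then $B$, and the other uses $B$ and then $A$. The remaining steps are common to $T$ and $T'$ and commute with $\tau_k$. We obtain
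\[
(1-\tau_k)(\xi_T+\xi_{T'})=0\ \text{ if }\eps=1,\qquad
(1+\tau_k)(\xi_T-\xi_{T'})=0\ \text{ if }\eps=-1 .
\]
By \eqref{eq:Young}, the $\tau_k$-invariant line in the plane of $v_T$ and $v_{T'}$ is spanned by
\[
\sqrt{1+D^{-1}}\,v_T+\sqrt{1-D^{-1}}\,v_{T'}.
\]
In the first case $\xi_T+\xi_{T'}$ lies on this line, and in the second case $\xi_T-\xi_{T'}$ is orthogonal to it. This gives the formula.

The word $x_1\cdots x_n$ generates the $S_n$-module $U_n$, so $\xi_{\nu/\varnothing}\ne0$. By the formula, $g_T\ne0$ for every tableau $T$ of shape $\nu$. Each edge of Young's lattice lies on such a tableau, so all one-box maps are non-zero, and hence so are all $g_T$.
\end{proof}

For a horizontal strip $\nu/\lambda$, let $T_0$ be the tableau that lists its boxes $p_1,\ldots,p_r$ from left to right, and put
\[
\Delta_{\nu/\lambda}=\prod_{k<l}\Bigl(\frac{D(p_k,p_l)}{D(p_k,p_l)+1}\Bigr)^{\eps(p_k,p_l)}.
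\]
Let $e=\frac1{r!}\sum_{w\in S_r}w$ be the symmetrizer.

\begin{lemma}\label{lem:sym}
For a horizontal strip $\nu/\lambda$ of size $r$, we have $\|e\xi\|^2=r!\,g_{T_0}^2\,\Delta_{\nu/\lambda}$.
\end{lemma}

\begin{proof}
For any ordering $T$ of the boxes, let $\rho_\pm(T)$ be the product of $1+D(p,p')^{-1}$ over the pairs in which $p$ precedes $p'$ and $\eps(p,p')=\pm1$. The contents in a horizontal strip are distinct, and differ by one only for neighbours in a row. Hence $\rho_-(T)>0$ for all $T$, while $\rho_+(T)$ is positive for standard $T$ and zero otherwise.

We use the classical identity
\[
\sum_{w\in S_n}\prod_{k<l}\Bigl(1+\frac1{z_{w(l)}-z_{w(k)}}\Bigr)=n!.
\]
(Its left side times the Vandermonde determinant is an antisymmetric polynomial whose degree is at most that of the Vandermonde determinant. So the left side is constant, and the constant is found by letting all differences tend to infinity.) Applying it to the whole strip, and then separately to the boxes in odd rows and in even rows, we get
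\[
\sum_T\rho_+(T)\rho_-(T)=r!,\qquad\sum_T\rho_+(T)=r!.
\]

Exchanging $p_k$ and $p_{k+1}$ multiplies $\rho_\eps$ by $(D-1)/(D+1)$ and leaves $\rho_{-\eps}$ unchanged. By \eqref{eq:Young}, the vector $\eta=\sum_T\sqrt{\rho_+(T)\rho_-(T)}\,v_T$ is $S_r$-invariant, and by Pieri's formula it spans the invariants. By Lemma~\ref{lem:exchange}, $g_T=C\sqrt{\rho_+(T)/\rho_-(T)}$ with $C$ independent of $T$. Thus
\[
\|e\xi\|^2=\frac{\langle\xi,\eta\rangle^2}{\|\eta\|^2}=r!\,C^2 .
\]
Taking $T=T_0$ gives $C^2=g_{T_0}^2\Delta_{\nu/\lambda}$.
\end{proof}

\subsection{The limit of the Pieri rule}
Put $\widetilde P_\lambda=\delta^{-o(\lambda)}P_\lambda$. The structure constants in this basis are $\widetilde f_{\lambda\mu}^\nu=\delta^{o(\nu)-o(\lambda)-o(\mu)}f_{\lambda\mu}^\nu$, and \eqref{eq:N} is their limit at $q=1$. Let $\beta_\lambda(s)=h^{-(-1)^l}$ for a box $s\in\lambda$ with hook length $h$ and leg length $l$, and let $\beta_\lambda(s)=1$ for $s\notin\lambda$. The sum of $(-1)^l$ over a column is $1$ if the column has odd length, and $0$ otherwise. Therefore \eqref{eq:Pieri} and \eqref{eq:b} show that for a horizontal strip the limit exists and equals
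\begin{equation}\label{eq:Nrow}
N_{\lambda,(r)}^\nu=r!\prod_{s\in C_{\nu/\lambda}}\frac{\beta_\nu(s)}{\beta_\lambda(s)}>0 .
\end{equation}
For a standard tableau $T$, put $N_T=\prod_kN_{\lambda^{k-1},(1)}^{\lambda^k}$.

\begin{lemma}\label{lem:Mac}
In the notation of Lemmas~\ref{lem:exchange} and~\ref{lem:sym}, we have
\[
N_{T'}=\Bigl(\frac{D-1}{D+1}\Bigr)^{\eps}N_T,\qquad N_{\lambda,(r)}^\nu=r!\,N_{T_0}\,\Delta_{\nu/\lambda}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:Nrow}, the factor of $N_T$ belonging to a box $p$ involves only the column of $p$. Consider another added box $p'$. If it lies to the left of $p$, it does not affect that column. If it lies to the right, it affects only the box $s$ in the column of $p$ and the row of $p'$. When $p$ is present, the leg length $l$ of $s$ satisfies $(-1)^l=\eps(p,p')$, and adding $p'$ changes the hook length of $s$ from $D(p,p')$ to $D(p,p')+1$.

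For the first formula, we may assume by symmetry that $D\ge2$, so that $p'=p_{k+1}$ lies above and to the right of $p=p_k$. The contribution of $s$ to the factor of $p$ is $D^{-\eps}/(D-1)^\eps$ in $T$, and $(D+1)^{-\eps}/D^\eps$ in $T'$. All other contributions agree.

For the second formula, compare the factor of $p_k$ in $N_{T_0}$ with the contribution of the same column to \eqref{eq:Nrow}. The denominators agree, because the earlier boxes lie to the left. Each later box $p_l$ multiplies the numerator by $(D/(D+1))^\eps$, where $D=D(p_k,p_l)$ and $\eps=\eps(p_k,p_l)$.
\end{proof}

\subsection{Main theorem}

\begin{theorem}\label{th:A}
For all partitions $\lambda,\mu,\nu$, the limit \eqref{eq:N} exists and is non-negative, and
\[
\hE_\lambda\hE_\mu=\bigoplus_{\ell(\nu)\le d,\ N_{\lambda\mu}^\nu>0}\hE_\nu .
\]
The $GL(V)$-stable ideals of $U$ are the sums $J_\cF$ over filters. The product $J_\cF J_\cG$ corresponds to the filter of all $\nu$ such that $N_{\lambda\mu}^\nu>0$ for some $\lambda\in\cF$, $\mu\in\cG$. In particular, stable ideals commute, and $J_\lambda J_\mu=\sum_{N_{\lambda\mu}^\nu>0}J_\nu$.
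\end{theorem}

\begin{proof}
An induced module is a direct sum of translates of $M_\lambda\otimes M_\mu$, and we declare these translates orthogonal. By Schur's lemma,
\[
m_{\lambda\mu}^\nu(m_{\lambda\mu}^\nu)^*=F_{\lambda\mu}^\nu\id
\]
for some number $F_{\lambda\mu}^\nu\ge0$, which is positive exactly when $m_{\lambda\mu}^\nu\ne0$. We shall show that $F=N$ for a suitable choice of the inner products. Note that $F_{\varnothing\mu}^\mu=1$, and that multiplying the inner product on each $M_\lambda$ by $\gamma_\lambda>0$ multiplies $F_{\lambda\mu}^\nu$ by $\gamma_\nu/(\gamma_\lambda\gamma_\mu)$.

First, the $F_{\lambda\mu}^\nu$ are structure constants of an associative algebra $\mathcal H$ with a basis $H_\lambda$. Indeed, let $m_3\colon\Ind(M_\lambda\otimes M_\mu\otimes M_\pi)\to M_\nu$ be the triple product. Compute $m_3m_3^*$ using the two bracketings. Since $m_{\lambda\mu}^\kappa(m_{\lambda\mu}^{\kappa'})^*=0$ for $\kappa\ne\kappa'$, the result is
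\[
\sum_\kappa F_{\lambda\mu}^\kappa F_{\kappa\pi}^\nu=\sum_\kappa F_{\mu\pi}^\kappa F_{\lambda\kappa}^\nu .
\]

Next, the module $M_{(r)}$ is spanned by $h_r=e(x_1\cdots x_r)$. Taking the trace in the definition of $F$ gives, for $|\lambda|=m$,
\begin{equation}\label{eq:Frow}
F_{\lambda,(r)}^\nu=\binom{m+r}{r}\frac{\dim M_\lambda}{\dim M_\nu}\cdot\frac{\|e\xi_{\nu/\lambda}\|^2}{\|h_r\|^2}.
\end{equation}
Applying this with $r=1$ along a tableau $T$, we get
\begin{equation}\label{eq:FT}
F_T:=\prod_kF_{\lambda^{k-1},(1)}^{\lambda^k}=\frac{(m+r)!}{m!}\cdot\frac{\dim M_\lambda}{\dim M_\nu}\cdot\frac{g_T^2}{\|h_1\|^{2r}} .
\end{equation}
By Lemmas~\ref{lem:exchange} and~\ref{lem:Mac}, the positive number $\gamma_\nu=N_T/F_T$ is the same for all standard tableaux $T$ of shape $\nu$, and $\gamma_\varnothing=\gamma_{(1)}=1$. After rescaling the inner products by these numbers, we have $F_{\lambda,(1)}^\nu=N_{\lambda,(1)}^\nu$ for all $\lambda,\nu$.

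For a horizontal strip, \eqref{eq:Frow}, \eqref{eq:FT} and Lemmas~\ref{lem:sym} and~\ref{lem:Mac} now give
\[
F_{\lambda,(r)}^\nu=\frac{\|h_1\|^{2r}}{\|h_r\|^2}\,F_{T_0}\Delta_{\nu/\lambda}=\frac{\|h_1\|^{2r}}{r!\,\|h_r\|^2}\,N_{\lambda,(r)}^\nu .
\]
The last fraction depends only on $r$, and the case $\lambda=\varnothing$ shows that it equals $1$. If $\nu/\lambda$ is not a horizontal strip, both sides vanish. Thus $F_{\lambda,(r)}^\nu=N_{\lambda,(r)}^\nu$ in all cases.

Finally, let $\mathcal O\subset\R(q)$ be the local ring at $q=1$. By \eqref{eq:Nrow}, $\widetilde f_{\lambda,(r)}^\nu$ is a unit of $\mathcal O$ for every horizontal strip. Iterating the Pieri rule gives
\[
\widetilde P_{(\mu_1)}\widetilde P_{(\mu_2)}\cdots=\sum_\kappa K_{\kappa\mu}\widetilde P_\kappa ,
\]
where $K_{\kappa\mu}\in\mathcal O$ is a sum over semistandard tableaux of shape $\kappa$ and weight $\mu$. The matrix $K$ is triangular for the dominance order. Its diagonal entries are units, each coming from a single tableau. So $L=K^{-1}$ has entries in $\mathcal O$, and
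\begin{equation}\label{eq:algorithm}
\widetilde P_\lambda\widetilde P_\mu=\sum_\kappa L_{\kappa\mu}\,\widetilde P_\lambda\widetilde P_{(\kappa_1)}\widetilde P_{(\kappa_2)}\cdots .
\end{equation}
Expanding the right side by the Pieri rule shows that $\widetilde f_{\lambda\mu}^\nu\in\mathcal O$, so the limit \eqref{eq:N} exists. The same computation applies to $H_\lambda H_\mu$ in $\mathcal H$, with every coefficient replaced by its value at $q=1$. Hence $F_{\lambda\mu}^\nu=N_{\lambda\mu}^\nu$, which proves the first assertion.

Taking $\mu=(1)$, and using $N_{\lambda\mu}^\nu=N_{\mu\lambda}^\nu$, we see that both $\hE_\lambda V$ and $V\hE_\lambda$ are the sum of all one-box extensions of $\hE_\lambda$. So a sum of components is an ideal exactly when its index set is a filter, and $J_\lambda=U\hE_\lambda=\hE_\lambda U$. The formulas for products of ideals follow.
\end{proof}

Formulas \eqref{eq:Nrow} and \eqref{eq:algorithm} compute every $N_{\lambda\mu}^\nu$ from hook lengths, without any further passage to a limit.

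\begin{corollary}\label{cor:Poisson}
Let $\ell(\nu)\le d$. In the Poisson algebra $S(V\oplus\Lambda^2(V))$,
\begin{enumerate}
\item $\E_\nu\subset\E_\lambda\E_\mu$ if and only if $N_{\lambda\mu}^\nu>0$ and $o(\nu)=o(\lambda)+o(\mu)$,
\item $\E_\nu\subset\{\E_\lambda,\E_\mu\}$ if and only if $N_{\lambda\mu}^\nu>0$ and $o(\nu)=o(\lambda)+o(\mu)-2$.
\end{enumerate}
\end{corollary}

\begin{proof}
Only the term of \eqref{eq:Moyal} with $2m=o(\lambda)+o(\mu)-o(\nu)$ can have a component in $\E_\nu$. The terms with $m=0$ and $m=1$ are $fg$ and $\frac12\{f,g\}$.
\end{proof}

\section{Admissible triples}\label{sec:adm}

\begin{theorem}\label{th:B}
Let $\ell(\nu)\le d$, and suppose that one of the following holds:
\begin{enumerate}
\item one of $\lambda,\mu$ is a single row or a single column,
\item all columns of $\lambda$ and $\mu$ have even length,
\item $\ell(\nu)\le4$.
\end{enumerate}
Then $\hE_\nu\subset\hE_\lambda\hE_\mu$ if and only if $(\lambda,\mu,\nu)$ is admissible. For $d\ge5$, there is an admissible triple with $\ell(\nu)=5$ for which the inclusion fails.
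\end{theorem}

By Lemma~\ref{lem:triangle}, in each of the three cases we only need to prove that admissibility is sufficient.

\subsection{Rows and columns}

\begin{proof}[Proof of Theorem~\ref{th:B}(1)]
Since $N_{\lambda\mu}^\nu=N_{\mu\lambda}^\nu$, we may assume that $\mu$ is a row or a column. For a row, the claim follows from \eqref{eq:Nrow}.

Let $\mu=(1^r)$, let $I$ be the set of rows of the vertical strip $\nu/\lambda$, and put $k=o(\nu)-o(\lambda)$. Then $I$ contains $(r-k)/2$ even numbers, and
\[
\sum_{i<i',\ i,i'\in I}(-1)^{i+i'}=\frac{k^2-r}{2}.
\]
By \eqref{eq:b}, a box $(i,j)\in\nu$ with $i\notin I$ contributes to the second product in \eqref{eq:Pieri} a factor whose order in $\delta$ is
\[
-(-1)^i\bigl((-1)^{\nu_j'}-(-1)^{\lambda_j'}\bigr)=-2\sum_{\lambda_j'<i'\le\nu_j'}(-1)^{i+i'} .
\]
For fixed $i'$, the sum of $(-1)^{i+i'}$ over all $i<i'$ is $-1$ if $i'$ is even, and $0$ if it is odd. So the order of $f_{\lambda\mu}^\nu$ is
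\[
-2\sum_{i<i',\ i\notin I,\ i'\in I}(-1)^{i+i'}=(r-k)+(k^2-r)=k^2-k,
\]
and the order of $\widetilde f_{\lambda\mu}^\nu$ is $k^2-o(\mu)$. For an admissible triple, $|k|\le o(\mu)\le1$ and $k\equiv r\equiv o(\mu)\pmod 2$. Hence this order is zero, and $N_{\lambda\mu}^\nu\ne0$.
\end{proof}

By \cite[Th.~4.1]{DL}, the ideals of weak identities of the Weyl and Heisenberg pairs correspond to the ideals $J_{(1^a)}$, which are generated by standard polynomials. Their products can now be read off.

\begin{corollary}
We have $J_{(1^a)}J_{(1^b)}=\sum_iJ_{(2^i,1^{a+b-2i})}$. Here $0\le i\le\min(a,b)$, and odd values of $i$ are omitted when $a$ and $b$ are both even.
\end{corollary}

\subsection{Central components}
Recall that $S(S^2(V))=\bigoplus_\alpha\cS_{2\alpha}$ with $\cS_{2\alpha}\cong S^{2\alpha}(V)$.

\begin{proposition}\label{prop:even}
For partitions $\alpha,\beta,\gamma$, the following are equivalent, provided that $\dim(V)$ is large enough for the left side of each inclusion to be non-zero:
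\begin{enumerate}
\item[(a)] $c_{\alpha\beta}^\gamma>0$,
\item[(b)] $\cS_{2\gamma}\subset\cS_{2\alpha}\cS_{2\beta}$ in $S(S^2(V))$,
\item[(c)] $\E_{(2\gamma)'}\subset\E_{(2\alpha)'}\E_{(2\beta)'}$ in $S(\Lambda^2(V))$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $z_{ij}$ be the generators of $S(S^2(V))$. On multilinear components, the rule
\[
y_{w(1)w(2)}\cdots y_{w(2n-1)w(2n)}\mapsto\operatorname{sgn}(w)\,z_{w(1)w(2)}\cdots z_{w(2n-1)w(2n)}
\]
is a well defined bijection. It respects products and twists the action of $S_{2n}$ by the sign character. As in Section~\ref{subsec:multi}, this shows that (b) and (c) are equivalent. Condition (b) implies $c_{2\alpha,2\beta}^{2\gamma}>0$, which implies (a) by the saturation theorem of Knutson and Tao \cite{KT}.

Assume (a). Let $GL_d(\R)$ act by right translations on real polynomials in a $d\times d$ matrix $g$. Let $R_\alpha$ be the space of polynomials with $f(bg)=\prod_ib_{ii}^{\alpha_i}f(g)$ for all lower triangular $b$. By the Borel--Weil theorem, $R_\alpha\cong S^\alpha(V)$. Choose a highest weight vector $h(g,g')\in R_\alpha\otimes R_\beta$ of weight $\gamma$. Its square is a highest weight vector of weight $2\gamma$ in $R_{2\alpha}\otimes R_{2\beta}$.

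Averaging over left translations by $O(d)$ is an equivariant map to the algebra of polynomials in the entries of $g^{t}g$. That algebra is $S(S^2(V))$, so the map sends $R_{2\alpha}$ into $\cS_{2\alpha}$. Consequently, the polynomial
\[
H(g)=\int_{O(d)}\int_{O(d)}h(kg,k'g)^2\,dk\,dk'
\]
lies in $\cS_{2\alpha}\cS_{2\beta}$, and is either zero or a highest weight vector of weight $2\gamma$. Every invertible matrix is the product of a lower triangular matrix and an orthogonal one, so $h$ does not vanish identically on $O(d)\times O(d)$. Thus $H(1)>0$, which proves (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:B}(2)]
For an admissible triple we have $o(\nu)=0$, so $\lambda'=2\alpha$, $\mu'=2\beta$, $\nu'=2\gamma$ for some partitions $\alpha,\beta,\gamma$. Then $c_{2\alpha,2\beta}^{2\gamma}=c_{\lambda\mu}^\nu>0$, and saturation gives $c_{\alpha\beta}^\gamma>0$. On $S(\Lambda^2(V))$ the product \eqref{eq:Moyal} is the commutative one, so Proposition~\ref{prop:even} applies.
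\end{proof}

\subsection{Four rows}
By Section~\ref{subsec:multi}, we may take $d=4$. Let $\w_1,\w_2,\w_3$ be the fundamental weights of $SL_4$. A partition $\lambda$ defines the weight $\bar\lambda=l_1\w_1+l_2\w_2+l_3\w_3$, where $l_i=\lambda_i-\lambda_{i+1}$. Then $o(\lambda)=l_1+l_3$, which is unchanged on passing to the dual weight $\bar\lambda^*$.

Call a triple of weights \emph{elementary} if it is a permutation of one of
\[
(\w_1,\w_3,0),\qquad(\w_2,\w_2,0),\qquad(\w_1,\w_1,\w_2),\qquad(\w_3,\w_3,\w_2).
\]
We use the following known fact \cite[Sec.~3]{BKMW}. If a tensor product of three simple $SL_4$-modules has a non-zero invariant, then the triple of highest weights is a sum of elementary triples and permutations of $Z=(\w_1+\w_3,\w_2,\w_2)$.

\begin{lemma}\label{lem:elementary}
If $(\lambda,\mu,\nu)$ is admissible, then $(\bar\lambda,\bar\mu,\bar\nu^*)$ is a sum of elementary triples.
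\end{lemma}

\begin{proof}
Take a decomposition with as few permutations of $Z$ as possible, and suppose that there is one. The triangle inequalities are symmetric in the three entries, so we may assume that it is $Z$ itself. Write $o_1,o_2,o_3$ for the values of $o$ on the entries of a triple. The whole sum satisfies $o_1\le o_2+o_3$, while $Z$ does not. Hence some other summand satisfies $o_1<o_2+o_3$. Up to duality and the exchange of the last two entries, both of which fix $Z$, that summand is one of the three added to $Z$ below:
\begin{align*}
Z+(0,\w_1,\w_3)&=(\w_3,\w_1,0)+(\w_1,0,\w_3)+(0,\w_2,\w_2),\\
Z+(\w_2,\w_1,\w_1)&=(\w_3,\w_1,0)+(\w_1,\w_2,\w_1)+(\w_2,0,\w_2),\\
Z+(\w_2,\w_1+\w_3,\w_2)&=(\w_3,\w_1,0)+(\w_1,\w_3,0)+(\w_2,0,\w_2)+(0,\w_2,\w_2).
\end{align*}
Each of these identities contradicts minimality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:B}(3)]
We begin by constructing an invariant functional on $S$. Write $x_{ijk}=x_i\wedge x_j\wedge x_k$, and let $[\omega]$ be the coefficient of $x_1\wedge x_2\wedge x_3\wedge x_4$ in $\omega\in\Lambda^4(V)$. For $p,p'\in\Lambda^2(V)$, put $\langle p,p'\rangle=[p\wedge p']$. Define a functional $\mathbb E$ on $S(\Lambda^2(V))$ to be zero in odd degrees, and by
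\[
\mathbb E(p_1\cdots p_{2m})=\frac1{3\cdot4\cdots(m+2)}\sum\prod\langle p_i,p_j\rangle
\]
in even degrees, with the sum over perfect matchings. Let $\Pf=y_{12}y_{34}-y_{13}y_{24}+y_{14}y_{23}$. Inserting the factor $\Pf$ multiplies the sum over matchings by $3+m$: its two bivectors are matched either with each other, or with the two ends of one of $m$ pairs. Hence $\mathbb E(\Pf\cdot f)=\mathbb E(f)$. The functional $\tr(f)=\mathbb E(f|_{x=0})$ on $S$ is $SL_4$-invariant.

Next, consider three flags $(a_i,b_i,c_i)\in V\times\Lambda^2(V)\times\Lambda^3(V)$:
\begin{gather*}
(a_1,b_1,c_1)=(x_1,y_{12},x_{123}),\qquad(a_3,b_3,c_3)=(x_4,y_{34},x_{234}),\\
a_2=x_1+x_2+x_3+x_4,\qquad b_2=\sum_{i<j}(j-i)y_{ij},\qquad c_2=x_{123}+3x_{124}+3x_{134}+x_{234}.
\end{gather*}
Each is the image of the first one under some $g_i\in SL_4$. For $g_2$, take the matrix with columns $(1,1,1,1)$, $(0,1,2,3)$, $(0,0,1,3)$, $(0,0,0,1)$.

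Let $c\mapsto\hat c$ be the equivariant map $\Lambda^3(V)\to S$ sending $x_{ijk}$ to $x_iy_{jk}-x_jy_{ik}+x_ky_{ij}$, so that $\hat c_1=w_{1^3}$. Choose a partition $\pi$ with $\bar\pi=\bar\nu^*$, and put
\[
f_1=g_1w_\lambda,\qquad f_2=g_2w_\mu,\qquad f_3=g_3w_\pi .
\]
Up to a power of $\Pf$, the polynomial $f_i$ is $a_i^{l_1}b_i^{l_2}\hat c_i^{\,l_3}$, where $l_1,l_2,l_3$ are the coordinates of the corresponding weight. We claim that $\tr(f_1\star f_2\star f_3)>0$.

The factors $a_i$ and $\hat c_i$ are linear in the variables $x$, and the other factors are central. By \eqref{eq:Moyal}, the value of $f_1\star f_2\star f_3$ at $x=0$ is the product of the central factors and a sum over perfect matchings of the linear factors. Only factors of different polynomials are matched, and a factor $u$ of $f_i$ matched with a factor $u'$ of $f_j$, $i<j$, contributes $\frac12\{u,u'\}$.

Expansion of the Pfaffian gives $\{a,\hat c\}=[a\wedge c]\Pf$ for $a\in V$. It follows that for $i<j$
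\[
\{a_i,\hat c_j\}=\{\hat c_i,a_j\}=\Pf,\qquad\{a_i,a_j\}=\alpha_{ij},\qquad\{\hat c_i,\hat c_j\}=\gamma_{ij}\Pf,
\]
where
\begin{align*}
\alpha_{12}&=y_{12}+y_{13}+y_{14},&\alpha_{13}&=y_{14},&\alpha_{23}&=y_{14}+y_{24}+y_{34},\\
\gamma_{12}&=3y_{12}+3y_{13}+y_{23},&\gamma_{13}&=y_{23},&\gamma_{23}&=y_{23}+3y_{24}+3y_{34}.
\end{align*}
A direct computation gives the pairings among the nine bivectors $b_k,\alpha_{ij},\gamma_{ij}$. Every $\alpha$ pairs to $1$ with every $\gamma$. For distinct $i,j,k$ with $i<j$,
\[
\langle b_i,b_j\rangle=1,\qquad\langle b_k,\alpha_{ij}\rangle=1,\qquad\langle b_k,\gamma_{ij}\rangle=3 .
\]
All remaining pairings are zero. Therefore $\tr(f_1\star f_2\star f_3)$ is a sum of non-negative terms, one for each matching of the linear factors followed by a matching of the resulting bivectors.

A decomposition from Lemma~\ref{lem:elementary} provides a positive term, as follows. For a summand of type $(\w_1,\w_3,0)$, match a factor $a_i$ with a factor $\hat c_j$. For type $(\w_2,\w_2,0)$, match $b_i$ with $b_j$. For type $(\w_1,\w_1,\w_2)$, match $a_i$ with $a_j$, and then $\alpha_{ij}$ with $b_k$. For type $(\w_3,\w_3,\w_2)$, match $\hat c_i$ with $\hat c_j$, and then $\gamma_{ij}$ with $b_k$. This proves the claim.

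By invariance, $\tr(\E_\kappa\star\E_\pi)=0$ unless $\bar\kappa=\bar\nu$. So $f_1\star f_2$ has a non-zero component in some $\E_\kappa$ with $\bar\kappa=\bar\nu$. Since $|\kappa|=|\nu|$, we have $\kappa=\nu$.
\end{proof}

\subsection{Five rows}
The following example completes the proof of Theorem~\ref{th:B}.

\begin{proposition}\label{prop:five}
The triple $\lambda=(2,1^2)$, $\mu=(2^2,1^3)$, $\nu=(3^2,2^2,1)$ is admissible, but $\hE_\nu\not\subset\hE_\lambda\hE_\mu$ for $d\ge5$.
\end{proposition}

\begin{proof}
We may take $d=5$. The values of $o$ are $2,1,1$. Removing a column of length five from $\mu$ and from $\nu$ gives $c_{\lambda\mu}^\nu=c_{(2,1^2),(1^2)}^{(2^2,1^2)}=1$, so the triple is admissible. The component $\hE_{(1^5)}$ is spanned by a single element $z$. Since $U$ has no zero divisors, $\hE_\kappa z=\hE_{\kappa+(1^5)}$ for every $\kappa$. Thus $\hE_\nu\subset\hE_\lambda\hE_\mu$ would imply $\hE_{(2^2,1^2)}\subset\hE_{(2,1^2)}\hE_{(1^2)}$. For that triple the values of $o$ are $2,0,0$, which contradicts Lemma~\ref{lem:triangle}.
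\end{proof}

\section{Open problems arising from our results}\label{sec:open}

\subsection{A combinatorial rule}
The numbers $N_{\lambda\mu}^\nu$ are non-negative, but \eqref{eq:algorithm} computes them with signs. Proposition~\ref{prop:five} shows that a rule for their support needs inequalities beyond admissibility. We expect that the triples with $N_{\lambda\mu}^\nu>0$ and $\ell(\nu)\le d$ form a saturated semigroup. This is true for $d\le4$ by Theorem~\ref{th:B} and \cite{KT}, and we have not been able to prove it for larger $d$.

\subsection{Total positivity}
The flags used in the proof of Theorem~\ref{th:B}(3) are osculating flags of the twisted cubic at three real points. It would be interesting to know whether, for every $d$, the analogous trilinear form is positive on the osculating flags of the rational normal curve whenever it is not identically zero. A subtraction-free formula for these values would give the rule asked for above.

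\end{document}
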